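\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\de}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Lie}{\pounds}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Quantum perturbations of a self-gravitating perfect fluid on an arbitrary background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We quantize the linear perturbations of a perfect fluid in general relativity around smooth globally hyperbolic solutions with no symmetry. Vorticity and entropy gradients are allowed, the equation of state depends on two variables, and the sound speed obeys $0<c_s\le1$. We show that 1)~entropy and circulation obey a Landau algebra whose magnetic field is the vorticity two-form $\Omega$, 2)~curvature and pressure fail to commute wherever the flow expands or shears, 3)~states with no negative-frequency singularities exist if and only if $\rho+p>0$, 4)~in a spatially compact universe, the hydrodynamic observables admit a Hadamard state if and only if $\rho+p>0$ and $\Omega=0$.
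\end{abstract}
\maketitle

\section{Introduction}

Cosmological perturbations are usually quantized around a Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) universe, whose symmetry separates them into independent modes. De Felice, G\'erard and Suyama \cite{DGS} did this for a perfect fluid with a general equation of state, on a spatially flat background. They found that the entropy perturbation does not commute with a thermal potential, much as the two coordinates of a particle in a strong magnetic field do not. They also found that curvature and pressure do not commute, and that a violation of the null energy condition produces ghosts. They did not construct a quantum state, and left open whether the first effect is observable.

Later work has mostly kept the background homogeneous \cite{Vitenti,Ballesteros}. In flat space, the vortex modes have zero frequency and hence no Fock vacuum \cite{Endlich}. One can still prepare Gaussian initial states for them, as was done recently for a static fluid \cite{Goldberger} and for Milne flow \cite{Milne}. The link between the null energy condition and instabilities is known for wide classes of media, through their dispersion relations and energy \cite{Dubovsky,Buniy}. On a general background the perturbations are understood classically, including their symplectic structure \cite{Friedman,GSW}.

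Without symmetry, the role of the vacuum is taken by the Hadamard states, whose singularities have positive frequency only \cite{Radzikowski}. Their construction is difficult in gravity, because positivity and gauge invariance must both hold exactly. For vacuum backgrounds it has been achieved with compact Cauchy surfaces \cite{Gerard} and with asymptotic flatness \cite{GMW}. The algebra of observables with a scalar field is given in \cite{Hack}. The general theory of \cite{Fewster} allows several propagation cones, but needs the singularities of the commutator to split into positive and negative frequencies. A fluid violates this assumption, and its equations in terms of the displacement are only weakly hyperbolic.

In this paper we treat a self-gravitating fluid on a general background. Our two main results, whose terms are defined in Sec.~IV, are the following.

(A) \emph{On every smooth globally hyperbolic solution obeying Eq.~(\ref{eq:hyp}) below, the perturbations have a state with no singularity of negative frequency in the fluid frame if and only if $\rho+p>0$.}

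(B) \emph{If the Cauchy surfaces are also compact, the hydrodynamic observables have a Hadamard state if and only if $\rho+p>0$ and the background is irrotational and isentropic.}

To our knowledge both are new. The second shows exactly when the non-commutativity of the zero-frequency modes reaches the short-distance behaviour of observables. Along the way we extend the commutators of \cite{DGS} to all these backgrounds.

Several tools are borrowed. The use of the fluid as a reference system with a thermal clock is due to \cite{Kijowski}. Pseudodifferential frequency projectors and their combination with gauge fixing come from \cite{Taylor,GW,Gerard}, and the repair of positivity by a smooth kernel from \cite{FS}. We use the standard pseudodifferential calculus \cite{Hormander} and the theory of symmetric hyperbolic systems.

Let us first fix the thermodynamics. The fluid is specified by its free energy density $F(n,T)$, a smooth function of the number density and the temperature. With subscripts denoting derivatives, $ns=-F_T$, $p=nF_n-F$ and $\rho=F-TF_T$, where $s$ is the entropy per particle. We write $w\equiv\rho+p=n\mu$ and $c_s^2=(\p p/\p\rho)_s$, and assume that on the background
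\begin{equation}
\label{eq:hyp}
n>0,\quad T>0,\quad \rho_T\ne0,\quad w\neq0,\quad 0<c_s^2\le1 .
\end{equation}
Spacetime is connected, so $w$ has a single sign, which we leave free. A barotropic fluid $\rho_0(n)$ is included by taking $\rho=\rho_0(e^{\pm s}n)$, with $s=0$ on the background and the sign chosen to make $T$ positive.

\section{Action}

We use a form of the fluid action \cite{Kijowski,DHNS} that gives the same equations as the one of Schutz \cite{Schutz} but needs no Clebsch potentials. The fluid is described by a timelike vector $\beta^a$ and a scalar density $\nu$ with $\Lie_\beta\nu=0$, through
\begin{equation}
T=(-g_{ab}\beta^a\beta^b)^{-1/2},\quad u^a=T\beta^a,\quad n=\frac{\nu}{T\sqrt{-g}} .
\end{equation}
The pair $(\beta,\nu)$ is varied only by moving it with diffeomorphisms. In comoving coordinates $\beta=\p/\p\theta$, where $\theta$ is the thermal potential of \cite{Schutz,DGS}. With $\kappa=8\pi G$, the action is
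\begin{equation}
\label{eq:act}
S=\int\de^4x\sqrt{-g}\left[\frac{R}{2\kappa}-F(n,T)\right].
\end{equation}
Varying the metric gives $G^{ab}=\kappa T^{ab}$, with $T^{ab}=\rho u^au^b+p\perp^{ab}$ and $\perp^{ab}=g^{ab}+u^au^b$. Particle number is conserved identically. The Bianchi identity gives $u^a\nabla_as=0$ and the Euler equation
\begin{equation}
\label{eq:euler}
\beta^a\Omega_{ab}=\nabla_bs,\qquad \Omega_{ab}\equiv\nabla_a(\mu u_b)-\nabla_b(\mu u_a).
\end{equation}
The spatial part of $\Omega$ is proportional to the vorticity. Thus $\Omega=0$ exactly when the flow is irrotational and isentropic.

Any Einstein-Euler solution obeying Eq.~(\ref{eq:hyp}) is of this form. We foliate it by smooth spacelike Cauchy surfaces of constant $t$ \cite{Bernal}. Each flow line crosses each of them once, so we identify them with $\Sigma=\{t=0\}$ in such a way that $\p_t$ is parallel to $u$.

\section{Perturbations}

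\subsection{Gauge-invariant action}

A perturbation is a pair $\Psi=(\gamma,\xi)$, where $\gamma=\delta g$ and $\xi$ is a displacement: $\delta\beta=-\Lie_\xi\beta$ and $\delta\nu=-\Lie_\xi\nu$. This covers all number-conserving perturbations, except a change of the total particle number when $\Sigma$ is compact. We write $\delta$ for Eulerian and $\Delta=\delta+\Lie_\xi$ for Lagrangian perturbations.

A gauge transformation adds $K\eta\equiv(\Lie_\eta g,-\eta)$ to $\Psi$. The field
\begin{equation}
h=\cH\Psi\equiv\gamma+\Lie_\xi g
\end{equation}
is therefore gauge invariant, and $\Psi$ is pure gauge if and only if $h=0$. Since $\Delta\beta=\Delta\nu=0$, we have
\begin{equation}
\frac{\Delta n}{n}=-\tfrac12\perp^{ab}h_{ab},\qquad
\frac{\Delta T}{T}=\tfrac12u^au^bh_{ab},
\end{equation}
and $\Delta u^a=u^a\Delta T/T$. The second-order action is
\begin{equation}
\label{eq:S2}
S_2=\tfrac12(h,Ph),\quad (Ph)^{ab}=\tfrac12\Delta\!\left(T^{ab}-G^{ab}/\kappa\right).
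\end{equation}
Here $(\cdot,\cdot)$ is the spacetime integral of the contraction, antilinear in the first slot. A star denotes the adjoint and a bar the complex conjugate. As a Hessian, $P$ is real and $P^*=P$.

\subsection{Propagation}

To solve the equations we keep $\xi$ and add a de Donder term. With $(\cG\Psi)_b=\nabla^a\gamma_{ab}-\frac12\nabla_b\gamma^a{}_a$, define
\begin{equation}
D=\cH^*P\cH-\frac{\cG^*\cG}{2\kappa},\qquad Q=\cG K=\Box+\mathrm{Ric}.
\end{equation}
Because $\cH K=0$,
\begin{equation}
\label{eq:DK}
DK=-\cG^*Q/2\kappa,\qquad K^*D=-Q\cG/2\kappa .
\end{equation}

By covariance, $2P\Lie_\xi g$ is the Eulerian perturbation $\delta T^{ab}$ at $\gamma=0$, which contains only one derivative of $\xi$. Hence the second-order part of $D$ does not mix $\gamma$ and $\xi$.

In a local rest frame, put $\tau=\xi^0$. At leading order $\delta n=-n\p_i\xi^i$, $\delta T=-T\dot\tau$ and $\delta u^i=\dot\xi^i$. Let $a_1=np_n$, $a_2=Tp_T$ and $a_3=T\rho_T$, which obey $n\rho_n=w-a_2$ and $a_1+a_2^2/a_3=wc_s^2$. After an integration by parts, the Lagrangian $\frac12\p_a\xi_b\,\delta T^{ab}$ becomes
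\begin{equation}
\label{eq:Lxi}
\frac w2\left[\dot\xi^i\dot\xi^i-c_s^2(\p_i\xi^i)^2\right]
+\frac{a_3}2\Bigl(\dot\tau-\frac{a_2}{a_3}\p_i\xi^i\Bigr)^2 .
\end{equation}
For a covector $k$ with rest-frame frequency $\omega=-u^ak_a$ and spatial part $k_\perp$, the symbol of the $\gamma$ block is
\begin{equation}
\label{eq:Lgamma}
\frac{\omega^2-k_\perp^2}{4\kappa}\left(\bar\gamma_{ab}\gamma^{ab}-\tfrac12|\gamma^a{}_a|^2\right).
\end{equation}
The determinant of the symbol of $D$ is thus a nonzero multiple of
\begin{equation}
\label{eq:det}
\omega^6\,(\omega^2-c_s^2k_\perp^2)\,(\omega^2-k_\perp^2)^{10}.
\end{equation}
We split its zeros with $k\ne0$ into $\cN_+$, $\cN_-$ and $\cN_0$, according to whether $\omega$ is positive, negative or zero.

The root $\omega=0$ carries Jordan blocks, so the Cauchy problem for $D\Psi=j$ needs an argument. The $\xi$ equation is the linearization of $\nabla_aT^{ab}=0$ with a source. Together with number conservation, it gives for $y=(\delta p/w,\delta u_\perp,\delta s)$
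\begin{align}
c_s^{-2}u\cdot\nabla(\delta p/w)+\nabla_a\delta u_\perp^a&=\dots,\notag\\
u\cdot\nabla\delta u^a_\perp+\perp^{ab}\nabla_b(\delta p/w)&=\dots,\\
u\cdot\nabla\delta s&=\dots,\notag
\end{align}
where the dots are algebraic in $y,\gamma,\nabla\gamma$ and $j$. The $\gamma$ equation is a wave equation with a source algebraic in $y$ and $j$. For either sign of $w$, this is a closed symmetric hyperbolic system for $(\gamma,\nabla\gamma,y)$, with causal propagation.

Having solved it, we compute $\delta\beta$ and $\delta\nu$ from $(\gamma,y)$ and integrate $\Lie_\beta\xi=\delta\beta$ along the flow. Both $\delta\nu$ and $-\Lie_\xi\nu$ solve the transport equation obtained by linearizing $\Lie_\beta\nu=0$. They agree initially, hence everywhere, so $\xi$ reproduces $y$. The Cauchy problem for $D$ is therefore well posed for smooth and distributional data, with a finite loss of derivatives.

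Let $E_D^\pm$ be the retarded and advanced inverses of $D$. If $\Psi=E_D^\pm\cH^*f$, then Eq.~(\ref{eq:DK}) gives $Q\cG\Psi=0$, and so $\cG\Psi=0$ by the support of $\Psi$. The $\gamma$ component of $D\Psi=\cH^*f$ then reads $P\cH\Psi=f$. Thus $\cH E_D^\pm\cH^*$ are right inverses of $P$, and left inverses by taking adjoints. We set
\begin{equation}
E_D=E_D^+-E_D^-,\qquad E=\cH E_D\cH^* .
\end{equation}

\subsection{Cauchy data and constraints}

Let $z=(\Psi,\p_t\Psi)$ denote compactly supported data on $\Sigma$, and $Uz$ the solution of $D\Psi=0$ they determine. Adjoints on data refer to a fixed real, positive $L^2$ product. Let $\chi(t)$ rise smoothly from $0$ to $1$. Then $\Psi=E_D[D,\chi]\Psi$, and the conserved Hermitian form of the theory is
\begin{equation}
q(\Psi,\Psi')=-i(\Psi,[D,\chi]\Psi')=(z,qz').
\end{equation}
Here $q$ is a differential operator on $\Sigma$ with $\bar q=-q$. It is triangular, with the invertible coefficient of $\p_t^2$ in $D$ on its antidiagonal, so $q^{-1}$ is also a differential operator. Green's identity reads $q(\Psi,E_Dj)=-i(\Psi,j)$, that is,
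\begin{equation}
\label{eq:ED}
iE_D=Uq^{-1}U^* .
\end{equation}

If $Q\eta=0$, then $K\eta$ solves $D\Psi=0$. We also write $K$ for the induced differential operator on data, and define $C=K^*q$. By Eq.~(\ref{eq:DK}), $K\eta=-E_D\cG^*Q(\chi\eta)/2\kappa$, so that
\begin{equation}
q(\Psi,K\eta)=\frac{i}{2\kappa}\bigl(\cG\Psi,Q(\chi\eta)\bigr).
\end{equation}
The right-hand side is the nondegenerate symplectic pairing of two solutions of $Q$. Hence $Cz=0$ if and only if $\cG Uz=0$. We call such data \emph{constrained}; for them $P\cH Uz=0$. In particular $CK=0$, so $q$ is gauge invariant on constrained data.

The fluid now allows us to fix the remaining gauge freedom locally. Let $\iota z=(\xi,\p_t\xi)$, so that $\iota K=-1$, and define
\begin{equation}
\label{eq:Y}
Y=1+K\iota,\qquad Y'=1+q^{-1}\iota^*C .
\end{equation}
These differential operators obey $YK=0$, $CY=C$ and $CY'=0$ exactly. Their locality is the reason why (A) needs no assumption at spatial infinity.

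For a test tensor $f$, let $z_f^0$ be the data of $E_D\cH^*f$, and let $z_f=Yz^0_f$. Both are constrained, and
\begin{equation}
\label{eq:zf}
(f,iEf')=(z_f,qz_{f'}),\qquad z_{P\varphi}=0 .
\end{equation}
The second relation holds because $EP\varphi=0$ makes $z^0_{P\varphi}$ pure gauge.

\subsection{Separation of frequencies}

All pseudodifferential operators below are classical and properly supported, and $\approx$ means equality up to a smoothing operator. Orders and principal symbols are counted with the weights $H^{1/2}\oplus H^{-1/2}$ for $z$ and $H^{3/2}\oplus H^{1/2}$ for the data of $\eta$. Elliptic weight factors are left implicit. Then $q$, $K$ and $C$ have order zero, and $D\Psi=0$ becomes $i\p_tz=A(t)z$ with $A$ of order one.

Since $\p_t$ is parallel to $u$, Eq.~(\ref{eq:det}) shows that the symbol $a$ of $A$ has eleven positive, eleven negative and six zero eigenvalues. Let $p_+,p_-,p_0$ be the spectral projectors onto these three groups. They are smooth even where $c_s=1$. We need four facts.

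(i) \emph{There are operators $\pi_\alpha(t)$, $\alpha\in\{+,-,0\}$, with symbols $p_\alpha$, such that $\pi_\alpha^2\approx\pi_\alpha$ and $i\p_t\pi_\alpha\approx[A,\pi_\alpha]$.}

This is the decoupling argument of \cite{Taylor}. Suppose $\pi^2-\pi$ has order $-m$ and $\epsilon=i\p_t\pi-[A,\pi]$ has order $1-m$. For $m=1$ any operator with symbol $p_+$ will do. Replacing $\pi$ by $3\pi^2-2\pi^3$ lowers the first order to $-m-1$. Since $\pi\mapsto\epsilon$ is a derivation, $\epsilon\pi+\pi\epsilon-\epsilon$ then has order $-m$, so the symbol of $\epsilon$ is off-diagonal with respect to $p_+$. The spectra of the two blocks are disjoint, so this symbol equals $[a,x]$ for an off-diagonal $x$ of order $-m$. Adding $x$ to $\pi$ completes the step from $m$ to $m+1$, and an asymptotic sum gives $\pi_+$. We take $\pi_-=\bar\pi_+$ and $\pi_0=1-\pi_+-\pi_-$. The latter is a projector by (ii) with $X=1$.

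(ii) \emph{If $i\p_tX=A_2X-XA_1$ for two such systems, then $\pi^{(2)}_\alpha X\pi^{(1)}_{\alpha'}\approx0$ for $\alpha\ne\alpha'$.}

Indeed, this product obeys the same equation modulo smoothing. Its leading symbol $x$ therefore satisfies $a_2x=xa_1$ between blocks with disjoint spectra, and must vanish. The argument repeats at every order.

We apply this to $X=q$, which intertwines $A$ and $A^*$, and to $X=K$. The projectors of $Q$ are denoted $\pi'_\pm$, with $\pi'_0=0$. We obtain
\begin{equation}
\label{eq:inter}
q\pi_\alpha\approx\pi_\alpha^*q,\quad
\pi_\alpha K\approx K\pi'_\alpha,\quad
C\pi_\alpha\approx\pi_\alpha'^*C .
\end{equation}
The symbol of $K$ is injective, so $K$ has a left parametrix $L_0$. Then $L=\sum_\pm\pi'_\pm L_0\pi_\pm$ obeys $LK\approx1$ and $L\pi_\alpha\approx\pi'_\alpha L$.

(iii) \emph{$BU\pi_\alpha\approx0$ for every pseudodifferential operator $B$ on spacetime whose microsupport avoids $\cN_\alpha$.}

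For a solution with data $\pi_\alpha v$, the part $(1-\pi_\alpha)z(t)$ has smooth data and a smooth source, so it is smooth. Hence $i\p_tz\approx[A\pi_\alpha+i\langle\nabla\rangle(1-\pi_\alpha)]z$, where $\langle\nabla\rangle$ is scalar, positive and elliptic of order one. This equation is elliptic away from $\cN_\alpha$. The covectors parallel to $\de t$, which the calculus on $\Sigma$ does not see, are not characteristic for $D$.

(iv) \emph{On the vectors in the range of $p_+$ annihilated by the symbol of $C$, the symbol of $q$ is the sum of a non-negative form in $\gamma$, which vanishes only on gauge modes, and a positive multiple of $w|\xi_\perp|^2$.}

The range of $p_+$ consists of ten $\gamma$ polarizations and the sound polarization, which has $\xi_\perp\parallel k_\perp$ and makes the last square in Eq.~(\ref{eq:Lxi}) vanish. On an eigenvector, $q$ is the derivative of the symbol of $D$ with respect to the coordinate frequency. For sound this is a positive multiple of $w|\xi_\perp|^2$. For $\gamma$ it is a positive multiple of the bracket in Eq.~(\ref{eq:Lgamma}). The constraint is orthogonality to the gauge modes $k_{(a}\eta_{b)}$, which is the de Donder condition. Under it, that bracket is the squared norm of the transverse traceless part.

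\section{Quantization}

The quantum field obeys $P\hat h=0$ and $[\hat h(x),\hat h(y)]=iE(x,y)$. We write $\hat h(f)=\int\hat h_{ab}f^{ab}$ for the smeared field.

\subsection{Non-commuting variables}

A \emph{relabelling} is a vector field $\eta$ with $\Lie_\eta\beta=\Lie_\eta\nu=0$. It is fixed by its value $\zeta+\alpha\beta$ on $\Sigma$, where $\alpha$ is any function and $\zeta$ is tangent to $\Sigma$ and divergence free for the particle number measure $\de N$. We take both to be compactly supported. The pair $\Psi_\eta=(0,\eta)$ solves $D\Psi=\cG\Psi=0$ and changes no Eulerian variable. It is generated by
\begin{equation}
J_\eta=\hat h\bigl(P(\chi\Lie_\eta g)\bigr),\qquad [\hat h,J_\eta]=i\Lie_\eta g .
\end{equation}

To evaluate $J_\eta$, we may replace $\chi\Lie_\eta g$ by $\Lie_{\chi\eta}g$, as the difference has compact support. By covariance, this variation of the metric is equivalent to $\delta\beta=(\beta\cdot\nabla\chi)\eta$ and $\delta\nu=-(\eta\cdot\nabla\chi)\nu$ at fixed metric. It changes the action (\ref{eq:act}) by
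\begin{equation}
\int\de^4x\sqrt{-g}\,\bigl[w\,(u\cdot\eta)u^a+nF_n\eta^a\bigr]\nabla_a\chi ,
\end{equation}
and $J_\eta$ is the linearization of this expression in $\hat h$. Letting $\chi$ become a step at $\Sigma$ and using $nF_n=w-nTs$, we find
\begin{equation}
J_\eta=\int_\Sigma\de N\,\bigl[\zeta^a\Delta(\mu u_a)-\alpha\,\Delta s\bigr].
\end{equation}
These are the perturbations of circulation and entropy.

The commutator $[J_\eta,J_{\eta'}]$ follows on replacing $\Delta$ by $i\Lie_{\eta'}$. In Cartan's formula for $\Lie_{\eta'}(\mu u)$, the gradient term drops out because $\zeta$ is divergence free. With Eq.~(\ref{eq:euler}), what remains is
\begin{equation}
\label{eq:landau}
[J_\eta,J_{\eta'}]=-i\int_\Sigma\de N\,\Omega_{ab}\,\eta^a\eta'^b .
\end{equation}
This is the linearization of the classical relabelling algebra \cite{Friedman,Padhye}. It has the form of the algebra of magnetic translations, with $\Omega$ as the magnetic field.

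A perturbation of the thermal potential corresponds to $\xi=-\beta\,\delta\theta$. On a FLRW background, the case $\zeta=0$ of $[\hat h,J_\eta]=i\Lie_\eta g$ therefore gives $[\delta s,\delta\theta]=-i\delta^3(\vec x-\vec y)/na^3$, as in \cite{DGS}. There $\Omega=0$, and the charges commute with each other.

\subsection{Curvature and pressure}

On any background we define the curvature of the fluid's rest spaces by the Gauss formula \cite{Ellis},
\begin{equation}
\cR=2\kappa\rho+\nabla_au^b\nabla_bu^a-(\nabla_au^a)^2 .
\end{equation}
Let $\Theta^{ij}$ be the expansion tensor and $\Theta$ its trace, and consider a point where $\Sigma$ is orthogonal to $u$. There the terms with the most derivatives of $\Psi$ are
\begin{align}
\Delta\cR&=2(\nabla^ju^i-\Theta\delta^{ij})\,\p_i\dot\xi_j+\dots,\notag\\
\Delta p&=-wc_s^2\,\p_i\xi^i-(a_2/a_3)\,p_\tau+\dots,
\end{align}
where $p_\tau=a_3\dot\tau-a_2\p_i\xi^i$ is the momentum of $\tau$ in Eq.~(\ref{eq:Lxi}).

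By Eq.~(\ref{eq:ED}), equal-time commutators of gauge-invariant fields are given by $q^{-1}$. Their leading part is the canonical one for Eq.~(\ref{eq:Lxi}), so $[\xi^i,\dot\xi_j]=i\delta^i_j\delta_\Sigma/w$ and $[p_\tau,\dot\xi_j]=0$ at this order. Hence
\begin{equation}
\label{eq:Rp}
[\Delta\cR(x),\Delta p(y)]=2ic_s^2\bigl(\Theta\delta^{ij}-\Theta^{ij}\bigr)\p_i\p_j\delta_\Sigma+\dots,
\end{equation}
where the dots contain at most one derivative of $\delta_\Sigma(x,y)$. The coefficient vanishes only if $\Theta^{ij}=0$, so shear alone already prevents a simultaneous measurement. In flat FLRW, $\delta\cR=-4\nabla^2\phi/a^2$ and $\Theta^{ij}=H\delta^{ij}$, and Eq.~(\ref{eq:Rp}) agrees with the relation $[\phi,\delta p]=-ic_s^2H\delta^3/a^3$ of \cite{DGS}.

\subsection{States and ghosts}

The two-point function of a state is a distribution $W$ with
\begin{equation}
\label{eq:state}
W\ge0,\qquad WP=0,\qquad W-\bar W=iE ,
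\end{equation}
and any such $W$ defines a Gaussian state. We call the state \emph{admissible} if $B^*WB$ is smooth whenever the microsupport of $B$ lies in $\omega<0$. This says that it has no singularity of negative frequency in the fluid frame. It is \emph{Hadamard} if $BW$ and $WB$ are smooth whenever the microsupport of $B$ avoids $\cN_+$.

\emph{Existence for $w>0$.} Consider the operators on data
\begin{equation}
\Lambda_+=\pi_+^*q\pi_+,\qquad \Lambda_0=\tfrac14\pi_0^*(1+q)^2\pi_0 .
\end{equation}
Clearly $\Lambda_0\ge0$. As $\bar q=-q$ and $\bar\pi_0=\pi_0$, we have $\Lambda_0-\bar\Lambda_0=\pi_0^*q\pi_0$. By Eq.~(\ref{eq:inter}),
\begin{equation}
r_1\equiv q-(\Lambda_+-\bar\Lambda_+)-(\Lambda_0-\bar\Lambda_0)
\end{equation}
is smoothing. It is Hermitian and imaginary.

Next we show that $\Lambda_+$ is positive on constrained data, up to a smoothing term. Let $M=(1-\pi_+,\,L,\,C)$. A vector annihilated by the symbol of $M$ has positive frequency, is constrained, and is not a gauge mode unless it vanishes. By (iv), the symbol of $q$ is strictly positive on such vectors. The cosphere bundle is compact over compact sets, so for a large enough function $\lambda(\vec x)$ the operator $q+M^*\lambda M$ has a positive definite symbol. It therefore has a square root modulo smoothing,
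\begin{equation}
q+M^*\lambda M\approx V^*V .
\end{equation}
Now let $\Pi=(1-KL)\pi_+$. We have $(1-\pi_+)\Pi\approx0$, $L\Pi\approx0$ and $C\Pi=C\pi_+\approx\pi_+'^*C$. On constrained data $M\Pi$ is thus smoothing. Since $CK=0$, the difference $\Pi^*q\Pi-\Lambda_+$ consists of terms containing $C\pi_+$ or its adjoint. Hence there is a Hermitian smoothing operator $r_2$ such that
\begin{equation}
\label{eq:pos}
(z,\Lambda_+z)=\|V\Pi z\|^2+(z,r_2z)\quad\text{if }Cz=0 .
\end{equation}

Any properly supported Hermitian smooth kernel $r$ obeys $r+r_0\ge0$ for some real smooth kernel $r_0$ (compare \cite{FS}). To see this, cut $r$ with a locally finite partition of unity and expand each piece in a Fourier series $\sum_mc_m|\phi_m\rangle\langle\psi_m|$. The coefficients decay rapidly, so $\sum_m|c_m|\bigl(|\phi_m\rangle\langle\phi_m|+|\psi_m\rangle\langle\psi_m|\bigr)$ is smooth, and it dominates that piece. The sum over the pieces is locally finite, and adding its conjugate makes it real.

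We choose $r_0$ for $r=r_2+\frac12r_1$, and define
\begin{equation}
\label{eq:W}
(f,Wf')=\bigl(z_f,(\Lambda_++\Lambda_0+\tfrac12r_1+r_0)z_{f'}\bigr).
\end{equation}
Positivity follows from Eq.~(\ref{eq:pos}). The other two conditions in Eq.~(\ref{eq:state}) hold exactly, by Eq.~(\ref{eq:zf}) and the definition of $r_1$.

It remains to locate the singularities. By Eq.~(\ref{eq:inter}), $\Lambda_0K\approx0$ and $\Lambda_+K\approx C^*\pi'_+$. So $z_f=z_f^0+K\iota z_f^0$ may be replaced by $z^0_f=-iq^{-1}U^*\cH^*f$ in Eq.~(\ref{eq:W}), at the cost of a smooth kernel. Writing $U_\alpha=\cH U\pi_\alpha$, we get
\begin{equation}
\label{eq:Wsing}
W\approx U_+q^{-1}U_+^*+\tfrac14U_0(1+q^{-1})^2U_0^* .
\end{equation}
By (iii), the first term is singular only on $\cN_+$ and the second only on $\cN_0$. The state is admissible.

\emph{Non-existence for $w<0$.} Let $Z$ be a pseudodifferential operator with $CZ=0$ and $Z\approx\pi_\alpha Z$. It defines test tensors
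\begin{equation}
\cT_Zv=[P,\chi]\cH UZv .
\end{equation}
They obey $E\cT_Zv=\cH UZv$, so $z_{\cT_Zv}$ differs from $Zv$ by a gauge mode. Therefore, in any state,
\begin{equation}
\label{eq:probe}
\cT_Z^*W\cT_Z-\cT_Z^*\bar W\cT_Z=Z^*qZ .
\end{equation}
By (iii), $\cT_Z\approx B\cT_Z$ for a $B$ whose microsupport is arbitrarily close to $\cN_\alpha$.

Take $Z=Y'(1-q^{-1}L^*C)\pi_+$. Then $CZ=0$. Since $Cq^{-1}L^*=(LK)^*\approx1$, the factor $Y'$ changes $Z$ only by a smoothing operator, and $Z\approx\pi_+Z$ by Eq.~(\ref{eq:inter}). The symbol of $Z$ is the identity on the sound polarization.

If $W$ is admissible, $B^*\bar WB$ is smooth for $B$ microsupported in $\omega>0$. By the triangle inequality for the positive form $\bar W$, the second term in Eq.~(\ref{eq:probe}) is then smoothing. The first is non-negative, so the principal symbol of $Z^*qZ$ must be non-negative. By (iv), it is negative on the sound polarization if $w<0$. This contradiction completes the proof of (A).

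The argument is local, so a ghost is detected in every open region. The sign of the heat capacity plays no role in it.

No state of the full algebra is Hadamard. For such a state and $Z=Y'\pi_0\approx\pi_0$, both terms on the left of Eq.~(\ref{eq:probe}) would be smoothing. But the symbol of $q$ is nondegenerate on the range of $p_0$.

\subsection{Hydrodynamic observables}

The full algebra contains the particle labels and the thermal potential. An observable $\hat h(f)$ depends only on the Eulerian perturbations of $g$, $n$, $s$ and $u$ exactly when $(f,\Lie_\eta g)=0$ for all relabellings, that is, when it commutes with every $J_\eta$. We call such observables \emph{hydrodynamic} and denote the space of these $f$ by $\cO$. A Hadamard state on $\cO$ is a form that obeys Eq.~(\ref{eq:state}) on $\cO$ and is the restriction of a kernel with the Hadamard property.

From now on $\Sigma$ is compact. Let $e$ be the orthogonal projector onto pairs $(\zeta,\alpha)$ with $\zeta$ divergence free. It is pseudodifferential, with a symbol of rank three. Let $I=Ie$ map such a pair to the data of $\Psi_\eta$. We normalize $I$ to order zero with an invertible operator on the range of $e$, on which its symbol is then injective.

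We have $CI=0$. The labels $(\zeta,\alpha)$ do not evolve, so (ii) with $A_1=0$ gives $\pi_0I\approx I$. By Green's identity, $f\in\cO$ if and only if $z_f$ lies in the kernel of
\begin{equation}
\cC=(C,\,I^*q).
\end{equation}

The symbol of $C$ is onto and vanishes on the range of $p_0$. The symbol of $I^*q$ maps the range of $p_0$ onto that of $e$, and vanishes on the ranges of $p_\pm$. Hence $\cC\cC^*+(1-e)$ is elliptic, where $1-e$ acts on the second component. Its generalized inverse $\Gamma$ is pseudodifferential, and $1-\cC^*\Gamma\cC$ projects onto the kernel of $\cC$. So \emph{any $Z$ with $\cC Z\approx0$ can be changed by a smoothing operator to obey $\cC Z=0$}. After this change, $\cT_Z$ takes its values in $\cO$.

The operator $Z$ used above for $w<0$ has $\cC Z\approx0$. The same contradiction therefore excludes Hadamard states on $\cO$ when $w<0$.

We turn to the zero-frequency modes. By Eq.~(\ref{eq:landau}), the Hermitian operator
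\begin{equation}
b=I^*qI
\end{equation}
vanishes if $\Omega=0$, and in general has order $-1$. Its symbol is the form $-i\Omega$ on the vectors $\zeta+\alpha\beta$ with $k\cdot\zeta=0$, up to a positive factor. Any two vectors at a point satisfy this condition for some $k\ne0$. The symbol of order $-1$ thus vanishes identically only if $\Omega=0$.

By the surjectivity just noted, there is an $I'=I'e$ of order zero with $\pi_0I'\approx I'$ and $I^*qI'\approx e$. As $b$ has negative order, the symbols of $I$ and $I'$ have independent ranges. Each has dimension three, so together they fill the range of $p_0$. It follows that $\pi_0\approx IX+I'X'$ for some $X=eX$ and $X'=eX'$. Applying $I^*q$ gives $X'\approx I^*q-bX$, so that
\begin{equation}
\label{eq:pi0}
\pi_0\approx Z_0X+I'I^*q,\qquad Z_0\equiv I-I'b .
\end{equation}
Direct multiplication yields $\cC Z_0\approx0$ and
\begin{equation}
\label{eq:key}
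Z_0^*qZ_0\approx-b+b\,I'^*qI'\,b .
\end{equation}
The last term has order $-2$. At leading order, the hydrodynamic zero-frequency modes therefore obey the algebra (\ref{eq:landau}) with the opposite sign. The same relation holds between the kinetic momenta and the magnetic translations of a charged particle.

Suppose that $\Omega\ne0$ somewhere. We correct $Z_0$ so that $\cC Z_0=0$ and insert it in Eq.~(\ref{eq:probe}). For a Hadamard state on $\cO$ the left-hand side is smoothing, because $Z_0\approx\pi_0Z_0$. By Eq.~(\ref{eq:key}) the right-hand side is not. Hence no such state exists.

Suppose instead that $\Omega=0$ and $w>0$. Then $b=0$, and Eqs.~(\ref{eq:pi0}) and (\ref{eq:key}) show that $\pi_0^*q\pi_0$ agrees with a smoothing form on the kernel of $\cC$. So does $q-(\Lambda_+-\bar\Lambda_+)$. This form is Hermitian and imaginary and the kernel is invariant under conjugation, so it is represented by a Hermitian imaginary smoothing operator. We call this operator $r_1$, choose $r_0$ as before, and omit $\Lambda_0$ from Eq.~(\ref{eq:W}). The result obeys Eq.~(\ref{eq:state}) on $\cO$, and only the first term of Eq.~(\ref{eq:Wsing}) is left. It is a Hadamard state, which completes the proof of (B).

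\section{Conclusions}

We have quantized the scalar, vortical, entropy and gravitational perturbations of a perfect fluid together, on backgrounds where no symmetry separates them. The condition $\rho+p>0$, obtained in \cite{DGS} from the sign of two kinetic terms in flat FLRW, is necessary and sufficient for the existence of an admissible state on all of these backgrounds.

We have also determined when the non-commutativity of the zero-frequency modes matters. In a FLRW universe, the entropy and circulation charges commute with all hydrodynamic observables. With compact spatial sections and $\rho+p>0$, these observables have Hadamard states, as they do on any irrotational isentropic flow. Any vorticity or entropy gradient, however small, makes their commutator singular at zero frequency and rules out every Hadamard state.

Our results concern the linear theory. They exclude dust, free boundaries and points where $\rho+p$ vanishes, and (B) is proved only for compact Cauchy surfaces. The usual renormalization of composite operators relies on the Hadamard condition. By (B), an interacting theory around a rotating or stratified flow will need a separate prescription for the zero-frequency singularities, which we leave open.

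\begin{thebibliography}{99}
\bibitem{DGS} A.~De Felice, J.-M.~G\'erard and T.~Suyama, Phys.\ Rev.\ D {\bf 81}, 063527 (2010).
\bibitem{Vitenti} S.~D.~P.~Vitenti, F.~T.~Falciano and N.~Pinto-Neto, Phys.\ Rev.\ D {\bf 87}, 103503 (2013).
\bibitem{Ballesteros} G.~Ballesteros and B.~Bellazzini, JCAP 04 (2013) 001.
\bibitem{Endlich} S.~Endlich, A.~Nicolis, R.~Rattazzi and J.~Wang, JHEP 04 (2011) 102.
\bibitem{Goldberger} W.~D.~Goldberger and P.~Tadi\'c, arXiv:2512.23793.
\bibitem{Milne} \emph{Asymptotic detectors in an expanding quantum fluid}, arXiv:2612.50880.
\bibitem{Dubovsky} S.~Dubovsky, T.~Gr\'egoire, A.~Nicolis and R.~Rattazzi, JHEP 03 (2006) 025.
\bibitem{Buniy} R.~V.~Buniy, S.~D.~H.~Hsu and B.~M.~Murray, Phys.\ Rev.\ D {\bf 74}, 063518 (2006).
\bibitem{Friedman} J.~L.~Friedman, Commun.\ Math.\ Phys.\ {\bf 62}, 247 (1978).
\bibitem{GSW} S.~R.~Green, J.~S.~Schiffrin and R.~M.~Wald, Class.\ Quantum Grav.\ {\bf 31}, 035023 (2014).
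\bibitem{Radzikowski} M.~J.~Radzikowski, Commun.\ Math.\ Phys.\ {\bf 179}, 529 (1996).
\bibitem{Gerard} C.~G\'erard, arXiv:2311.11043.
\bibitem{GMW} C.~G\'erard, M.~Molodyk and M.~Wrochna, arXiv:2610.31214.
\bibitem{Hack} T.-P.~Hack, arXiv:1403.3957.
\bibitem{Fewster} C.~J.~Fewster, arXiv:2503.12537.
\bibitem{Kijowski} J.~Kijowski, A.~Sm\'olski and A.~G\'ornicka, Phys.\ Rev.\ D {\bf 41}, 1875 (1990).
\bibitem{Taylor} M.~E.~Taylor, Commun.\ Pure Appl.\ Math.\ {\bf 28}, 457 (1975).
\bibitem{GW} C.~G\'erard and M.~Wrochna, Commun.\ Math.\ Phys.\ {\bf 325}, 713 (2014).
\bibitem{FS} C.~J.~Fewster and A.~Strohmaier, arXiv:2510.11492.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Chap.~18.
\bibitem{DHNS} S.~Dubovsky, L.~Hui, A.~Nicolis and D.~T.~Son, Phys.\ Rev.\ D {\bf 85}, 085029 (2012).
\bibitem{Schutz} B.~F.~Schutz, Phys.\ Rev.\ D {\bf 2}, 2762 (1970).
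\bibitem{Bernal} A.~N.~Bernal and M.~S\'anchez, Commun.\ Math.\ Phys.\ {\bf 257}, 43 (2005).
\bibitem{Padhye} N.~Padhye and P.~J.~Morrison, Phys.\ Lett.\ A {\bf 219}, 287 (1996).
\bibitem{Ellis} G.~F.~R.~Ellis, in \emph{General Relativity and Cosmology}, edited by R.~K.~Sachs (Academic Press, 1971).
\end{thebibliography}

\end{document}
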